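# Theory and methods of sparse regression with latent factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies linear regression with a $k$-sparse coefficient vector and $N$ Gaussian regressors driven by $r$ unobserved factors. Neither the loadings nor the idiosyncratic variances are restricted. From $T$ observations, best subset selection predicts with error of order $\sigma^2k\log N/T$. The best polynomial-time guarantee known to us is quadratic in $k$, even with one factor. We construct a polynomial-time weighted Lasso with error of order $\sigma^2(k\log N+r)/T$ whenever $T\gtrsim(k+r+\min(k,r)^2)\log N$. The quadratic term disappears from the error, and what remains of it in the sample size matches an existing conditional lower bound. For designs with a few outlying eigenvalues, we lower the sample size from order $k^4\log N$ to $k^2\log N$ and attain the best subset rate. We also treat factors that confound the response, with no lower bound on their strength.

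## 1. Introduction

The subject of this paper is the regression model

$$
y_t=x_t'\beta+e_t,\qquad x_t=\Lambda f_t+u_t,\qquad t=1,\dots,T .
$$

Here $x_t$ contains $N$ regressors with covariance matrix $\Sigma$, and $\beta$ has at most $k$ nonzero entries. The vector $f_t$ contains $r$ unobserved factors, $u_t$ is idiosyncratic, and $e_t$ has variance $\sigma^2$. The dimension $N$ may be far larger than $T$. An estimator is judged by its prediction error $(\hat\beta-\beta)'\Sigma(\hat\beta-\beta)$.

The difficulty is that the loadings and the idiosyncratic variances are unknown and unrestricted. A factor may be weak, or may load on only a few regressors. Some regressors may be almost exact combinations of the factors, so the design can be arbitrarily close to collinear. Best subset selection has error of order $\sigma^2k\log N/T$ for every $\Sigma$, but it searches over $\binom Nk$ models. We ask whether a polynomial-time estimator can do as well.

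The usual analysis of the Lasso needs a restricted eigenvalue or compatibility condition [3, 19], which these designs can violate by any margin. One remedy is to estimate the factors by principal components and control for them [9, 14]. Its theory requires pervasive factors and idiosyncratic variances of comparable size. A second remedy adapts the features to $\Sigma$, which must then be known [12]. A third is to recover the decomposition of $\Sigma$ into a low-rank and a diagonal part, but this is NP-hard in general [18]. The closest work is by Kelner, Koehler, Meka and Rohatgi [13]. They rescale the regressors in polynomial time and obtain error of order $\sigma^2(k^2+r)\log N/T$ from $T\gtrsim(k^2+r)\log N$ observations. This loses a factor $k$ relative to a Lasso that knows the idiosyncratic variances. They, and independently [4], give evidence that some quadratic cost is unavoidable. That evidence uses about $k$ factors and concerns only the sample size. To our knowledge, it has remained open whether the loss is needed with fewer factors, and whether it is needed in the error at all.

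We answer both questions in the negative. Our method resembles the approach of Bai and Li [1] to panel regression. They give the regressors their own factor equation, fit the idiosyncratic variances from sample second moments, and use these variances as weights. The individual factors never have to be estimated. We also use fitted variances as weights, with convex programs in place of their likelihood maximization. The variances cannot all be recovered here, but they do not all have to be. We show that they can be found up to constants outside $O(r)$ coordinates. One semidefinite program then repairs the remaining weights without identifying those coordinates.

The table gives the orders of magnitude. In its last two rows, the eigenvalues that are not outliers have a bounded ratio.

| Design | Result | Sample size | Error $\times\,T/\sigma^2$ |
|---|---|---|---|
| $r$ factors | [13] | $(k^2+r)\log N$ | $(k^2+r)\log N$ |
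| $r$ factors | Theorem 2.1 | $(k+r+\min(k,r)^2)\log N$ | $k\log N+r$ |
| $d$ outlying eigenvalues | [13] | $(k^4+k^2d)\log N$ | $(k^4+k^2d)\log N$ |
| $d$ outlying eigenvalues | Theorem 3.1 | $(k^2+kd)\log N$ | $k\log N+kd$ |

Factor designs are common in applications. Macroeconomic series share aggregate shocks, asset returns share market risks, and gene expression levels share batch effects. In each case some variables track the common component closely while others are mostly noise. The factors may also affect the response directly. We treat this case as well, using a pseudo-Gaussian likelihood built from the same variance estimates.

We write $X$ for the $T\times N$ matrix of regressors and $S=X'X/T$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|v\|_A=(v'Av)^{1/2}$. For nonnegative weights $a_j$, put $|v|_a=\sum_ja_j|v_j|$. The vector $v_J$ is $v$ with its entries outside $J$ set to zero. We take $k,r\ge1$, $N\ge2$ and $\delta\in(0,1/2]$, and put $L=\log(N/\delta)$. Positive constants $c,C$ depend only on the number $\alpha$ introduced below.

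Section 2 treats the factor design. Section 3 allows near-linear dependencies that a few factors do not explain. Section 4 lets the factors enter the response equation. Section 5 discusses computation and its limits, and Section 6 concludes. All proofs are in the appendices.

## 2. Regressors with a factor structure

### 2.1. Assumptions

**Assumption A.** The observations are independent and satisfy $y_t=x_t'\beta+e_t$. Here $x_t\sim N(0,\Sigma)$ with $\Sigma\succ0$, and $e_t\sim N(0,\sigma^2)$ is independent of $x_t$. The vector $\beta$ has at most $k$ nonzero entries.

**Assumption B.** We have $\Sigma=\Lambda\Lambda'+\Sigma_u$, where $\Lambda$ is $N\times r$. For a known $\alpha\ge1$ and an unknown matrix $\Psi=\operatorname{diag}(\psi_1,\dots,\psi_N)\succ0$,

$$
\Psi\preceq\Sigma_u\preceq\alpha\Psi .
$$

**Remark 2.1.** The exact factor model is the case $\alpha=1$. Larger values allow correlated idiosyncratic components, such as well-conditioned blocks. There is no bound on $\psi_i/\psi_j$ or on $\Sigma_{jj}/\psi_j$, and no condition on $\Lambda$.

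### 2.2. Identification of the variances

Assumption B does not identify $\Psi$. For example, a regressor that is independent of all the others can be read as pure noise or as an almost exact measurement of its own factor. We therefore look for weights with two weaker properties.

1. Outside a small set, they are not much smaller than the idiosyncratic standard deviations. This lets the penalty dominate the noise.
2. They are small enough that no sparse combination of the rescaled regressors has small variance.

The first two steps below produce such weights from $X$ alone.

### 2.3. Estimation

The estimator depends on a level $s\ge1$ and a penalty $\lambda>0$.

**Step 1 (preliminary variances).** Put $R=c_1(T/L)^{1/2}$, where $c_1$ is a small constant depending on $\alpha$. Start from $D_j=S_{jj}$. As long as some index $j$ satisfies

$$
\min\Big\{v'Sv:\ D_j^{1/2}v_j=1,\ \ \sum_iD_iv_i^2\le2,\ \ \sum_iD_i^{1/2}|v_i|\le R\Big\}\le1, \tag{2.1}
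$$

replace $D_j$ by $D_j/2$. Call the output $D=\operatorname{diag}(D_1,\dots,D_N)$.

**Step 2 (final variances).** Put $\bar D_j=D_j/(32\alpha)$. Let $\hat w$ solve the following program in $w\in\mathbb R^N$ and a symmetric matrix $Z$:

$$
\max\ \sum_j\frac{w_j}{\bar D_j}\quad\text{subject to}\quad 0\le w_j\le\bar D_j,\quad S+Z\succeq\operatorname{diag}(w),\quad |Z_{ij}|\le\frac{\sqrt{w_iw_j}}{64s}. \tag{2.2}
$$

Each bound on $Z_{ij}$ is a second-order cone constraint, so (2.2) is a semidefinite program. It is always feasible, since $w=0$, $Z=0$ is allowed.

**Step 3 (regression).** With $a_j=\hat w_j^{1/2}$, let

$$
\hat\beta\in\operatorname*{argmin}_b\Big\{\frac1{2T}\|y-Xb\|^2+\lambda|b|_a\Big\}. \tag{2.3}
$$

**Remark 2.2.** Step 1 is the scaling procedure of [13], with a different radius and an added Euclidean constraint. The new fact about it is that it overestimates fewer than $2r$ variances by more than a constant factor.

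With $Z=0$, Step 2 would be a capped form of minimum trace factor analysis [2, 17]. That program degenerates when $S$ is singular. An entrywise slack is familiar from the dual of the sparse principal components relaxation [8]. Here the permitted slack shrinks with the fitted variances, which allows some weights to be nearly zero.

### 2.4. Properties of the estimator

**Theorem 2.1 (Prediction error).** *Suppose that Assumptions A and B hold, that $s\ge\min(k,2r)$, and that*

$$
T\ge C(k+r+s^2)L,\qquad \lambda\ge C\sigma(L/T)^{1/2}.
$$

*Then, with probability at least $1-\delta$,*

$$
\|\hat\beta-\beta\|_\Sigma^2\le C\Big(k\lambda^2+\frac{\sigma^2r}{T}\Big).
$$

**Corollary 2.1 (Best subset rate).** *Under Assumptions A and B, let $T\ge C(k+r+\min(k,r)^2)L$. Take $s=\max\{1,c(T/L)^{1/2}\}$, and take $\lambda$ to be a sufficiently large constant multiple of $\sigma(L/T)^{1/2}$. Then, with probability at least $1-\delta$,*

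$$
\sum_j\psi_j(\hat\beta_j-\beta_j)^2\le\|\hat\beta-\beta\|_\Sigma^2\le C\sigma^2\,\frac{kL+r}{T}.
$$

**Remark 2.3.** The tuning in Corollary 2.1 uses neither $k$ nor $r$. The design $\Sigma=I$ satisfies Assumption B, and its minimax error has order $\sigma^2k\log(N/k)/T$ [16]. The bound is therefore minimax optimal when $r\lesssim k\log N$, $k\le N^{1-\epsilon}$ for a fixed $\epsilon>0$, and $\delta\ge1/N$. When $r\lesssim\sqrt k$, the required sample size is also that of best subset selection.

**Remark 2.4.** The proof divides the support of $\beta$ in two. Where Step 1 has found the right variance, the idiosyncratic variation of the regressor controls its coefficient, at a cost linear in $k$. The other coordinates number at most $\min(k,2r)$. Only these are controlled through (2.2), so only their number is squared.

## 3. Regressors with near-linear dependencies

A single near-linear dependency among many regressors can require many factors. We now allow such dependencies directly.

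### 3.1. Assumptions

**Assumption C.** For a known $\alpha\ge1$ and an unknown diagonal $\Psi\succ0$, the matrix $\Psi^{-1/2}\Sigma\Psi^{-1/2}$ has at most $r$ eigenvalues above $\alpha$ and at most $d$ eigenvalues below $1$.

Assumption B is the case $d=0$. The outlying eigenvalues may be arbitrarily large or arbitrarily close to zero.

### 3.2. Properties of the estimator

The estimator is unchanged.

**Theorem 3.1 (Prediction error).** *Suppose that Assumptions A and C hold and take $s=k$. If*

$$
T\ge C(k^2+r+kd)L,\qquad\lambda\ge C\sigma(L/T)^{1/2},
$$

*then, with probability at least $1-\delta$,*

$$
\|\hat\beta-\beta\|_\Sigma^2\le C\Big(k\lambda^2+\frac{\sigma^2(r+kd)}{T}\Big).
$$

**Remark 3.1.** The outlier model of [12, 13] is the case where $r=d$ and $\Psi$ is a multiple of the identity. There, [13] obtains order $(\alpha k^4+k^2d)L$ both for the sample size and for the error multiplied by $T/\sigma^2$. For bounded $\alpha$ and $d$, Theorem 3.1 gives $k^2L$ and $kL$. We have not optimized the dependence on $\alpha$. It is polynomial here and linear in [13].

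## 4. Models with factors in the response equation

We now let the factors affect both equations, as in the common shock model of [1]:

$$
y_t=x_t'\beta+f_t'\gamma+e_t,\qquad x_t=\Lambda f_t+u_t. \tag{4.1}
$$

### 4.1. Identification conditions

Some restriction on $\Lambda$ is now necessary. If a factor loads only on the first regressor, its effect cannot be separated from $\beta_1$. We require the loadings to be spread out, but not to be large.

**Assumption D.** There are $2T$ independent observations from (4.1). The variables $f_t\sim N(0,I_r)$, $u_t\sim N(0,\Psi)$ and $e_t\sim N(0,\sigma^2)$ are independent. The matrix $\Psi\succ0$ is diagonal, and $\beta$ has at most $k$ nonzero entries. The orthogonal projection onto the column space of $\Psi^{-1/2}\Lambda$ has diagonal entries at most $m/N$, where $r\le m\le N/(4r)$.

### 4.2. Estimation

Apply Step 1 with $\alpha=1$ to the first $T$ observations. Let $(X,y)$ denote the other $T$ observations, and put $\Omega=I_T+XD^{-1}X'/N$. Define

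$$
\tilde\beta\in\operatorname*{argmin}_b\Big\{\frac1{2T}(y-Xb)'\Omega^{-1}(y-Xb)+\lambda\sum_jD_j^{1/2}|b_j|\Big\}. \tag{4.2}
$$

This is a penalized pseudo-Gaussian likelihood in which the omitted effects enter only through a working covariance matrix. It is also the lava estimator [6] applied to the rescaled regressors.

### 4.3. Properties of the estimator

**Theorem 4.1 (Estimation error).** *Suppose that Assumption D holds and put $\tau^2=\sigma^2+\|\gamma\|^2$. If*

$$
N\ge T\ge C(k+m)L,\qquad\lambda\ge C\tau\{(L+m)/T\}^{1/2},
$$

*then, with probability at least $1-\delta$,*

$$
\sum_j\psi_j(\tilde\beta_j-\beta_j)^2\le Ck\lambda^2 .
$$

**Remark 4.1.** If $m\lesssim L$, the rate is $\tau^2kL/T$, as in a regression with no confounding and noise variance $\tau^2$. The analyses of spectral deconfounding known to us [5, 11, 21] require the singular values of $\Lambda$ to diverge. Theorem 4.1 holds at every factor strength and for arbitrary ratios $\psi_i/\psi_j$. Unlike those papers, it requires uncorrelated idiosyncratic components.

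## 5. Computing algorithm and its limits

Put $\kappa=\max_j\Sigma_{jj}(\Sigma^{-1})_{jj}$. Under Assumption B, $\kappa\le\max_j\Sigma_{jj}/\psi_j$. On the event used in the proofs, Step 1 halves each $D_j$ at most $\log_2(100\kappa)$ times (Lemma A.3). Each search for an index requires at most $N$ convex programs. Steps 2 and 3 require one each. As is customary, we count a convex program of polynomial size as a polynomial-time operation. The running time is then polynomial in $N$, $T$ and $\log\kappa$, with the same logarithmic dependence on conditioning as in [13].

The squared terms in our sample sizes match the lower bound of [13]. We recall their reduction to check that its designs satisfy our assumptions. The problem is to distinguish $N(0,I_{N+1})$ from $N(0,I_{N+1}-(1-\eta)zz')$. Here $z$ is an unknown unit vector with $\ell+1$ nonzero entries of equal magnitude, and $0<\eta\le1/(\ell+2)$.

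Under the alternative, take a coordinate in the support of $z$ and regress it on the others. The coefficient vector is $\ell$-sparse. The residual variance is

$$
\sigma^2=\{1+(\eta^{-1}-1)/(\ell+1)\}^{-1}\le1/2 .
$$

The design covariance is the identity, apart from an $\ell\times\ell$ block that dominates $\eta I$ and has one eigenvalue different from $1$. It therefore satisfies Assumption B with $\alpha=1$ and $r=\ell$. It also satisfies Assumption C with $\Psi=I$, $\alpha=1$ and $d=1$.

An estimator with error at most $\sigma^2/10$ yields a predictor with mean squared error at most $0.55$. Under the null, every predictor has mean squared error at least $1$. Trying each coordinate and validating on $O(\log N)$ new observations thus gives a test.

It is proved in [13] that low-degree polynomial tests need order $\ell^2$ observations, and it is conjectured that the exponent is the same for all polynomial-time tests. Under that conjecture, the exponent $2$ cannot be lowered in $\min(k,r)^2$ in Corollary 2.1, or in $k^2$ in Theorem 3.1. This optimality statement is conditional. The theorems themselves are not.

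## 6. Conclusion

With Gaussian regressors generated by $r\lesssim k\log N$ factors, the prediction rate of best subset selection can be attained in polynomial time, whatever the loadings and idiosyncratic variances. Tractability adds the term $\min(k,r)^2\log N$ to the required sample size, but no quadratic term to the error. The same weights handle near-linear dependencies, and the preliminary variances suffice for confounding of any strength when the loadings are spread out. We have not determined the best dependence on $r$ when $r$ is much larger than $k$, or whether the term $kd$ in Theorem 3.1 is necessary.

## Appendix A. Proofs for Sections 2 and 3

We use the following standard facts [10, 20]. Let $G$ be a $T\times p$ standard Gaussian matrix and let $z>0$.

- With probability at least $1-2e^{-z^2/2}$, $\sqrt T-\sqrt p-z\le\|Gb\|\le\sqrt T+\sqrt p+z$ for all unit vectors $b$.
- (Gordon.) For a set $\mathcal A$ of unit vectors, with probability at least $1-e^{-z^2/2}$,
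$$\inf_{b\in\mathcal A}\|Gb\|\ge\sqrt{T-1}-E\sup_{b\in\mathcal A}g'b-z,\qquad g\sim N(0,I_p).$$

We also use Bernstein's inequality for sums of products of Gaussian variables.

We work under Assumption C, with $d=0$ for Theorem 2.1. Truncating the eigenvalues of $\Psi^{-1/2}\Sigma\Psi^{-1/2}$ at $\alpha$ gives

$$
\Sigma=\Lambda\Lambda'+\Sigma_u,\qquad\Lambda\in\mathbb R^{N\times r},\qquad0\preceq\Sigma_u\preceq\alpha\Psi .
$$

Both theorems assume

$$
T\ge C(r+sd+s^2)L. \tag{A.1}
$$

### A.1. Two preliminary lemmas

The first lemma is a regularized form of the leverage-reducing reweighting of Cohen et al. [7].

**Lemma A.1.** *Let $0<\theta<1$. There exist a set $\mathcal E$ with $|\mathcal E|\le d/\theta$, a matrix $\Phi=\operatorname{diag}(\phi_j)\succ0$ with $\phi_j=\psi_j$ for $j\notin\mathcal E$, and a matrix $0\preceq H\preceq I$ with all $H_{jj}\le\theta$, such that*

$$
\Phi^{1/2}(I-H)\Phi^{1/2}\preceq2\Sigma . \tag{A.2}
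$$

*If $d=0$, we may take $\mathcal E=\emptyset$, $\Phi=\Psi$ and $H=0$.*

**Proof.** Put $\tilde\Sigma=\Psi^{-1/2}\Sigma\Psi^{-1/2}$. If it has no eigenvalue below $1$, use the stated choice. Otherwise, let the columns of $O$ be orthonormal eigenvectors for the eigenvalues below $1$. Let $\epsilon>0$ be the smallest eigenvalue. Then $I-OO'+\epsilon I\preceq2\tilde\Sigma$.

For $z\in(-\infty,0]^N$, put $W=\operatorname{diag}(e^{z_j})$ and

$$
g(z)=\theta\sum_jz_j-\log\det(\epsilon I+O'WO).
$$

The determinant is bounded away from zero, so $g(z)\to-\infty$ as $\|z\|\to\infty$. Hence $g$ attains its maximum. At a maximizer, define

$$
H=W^{1/2}O(\epsilon I+O'WO)^{-1}O'W^{1/2},\qquad\mathcal E=\{j:z_j<0\}.
$$

Then $0\preceq H\preceq I$ and $\operatorname{tr}H\le d$. Since $\partial g/\partial z_j=\theta-H_{jj}$, we have $H_{jj}\le\theta$ for all $j$, with equality on $\mathcal E$. Thus $|\mathcal E|\le d/\theta$.

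For any vector $p$, the ridge regression identity gives

$$
p'W^{1/2}(I-H)W^{1/2}p=\min_b\{\|W^{1/2}(p-Ob)\|^2+\epsilon\|b\|^2\}.
$$

Take $b=O'p$ and use $W\preceq I$. The right side is at most $p'(I-OO'+\epsilon I)p\le2p'\tilde\Sigma p$. Now put $\Phi=W\Psi$. ∎

Separating a low-rank part of the covariance, as in the next lemma, is also used in [12, 13]. The use of Gordon's inequality follows [15].

**Lemma A.2.** *Let $\Sigma=\Lambda_0\Lambda_0'+\Sigma_0\succ0$, where $\Lambda_0$ has $h\ge0$ columns and $\Sigma_0\succeq0$. Put $\omega_j=(\Sigma_0)_{jj}^{1/2}$. Write $X=F\Lambda_0'+U$, where $F$ is standard Gaussian and $U$ is independent of $F$ with independent $N(0,\Sigma_0)$ rows. Let $q\ge1$ be an integer and $T\ge C(h+qL)$. With probability at least $1-\delta/2$, the following hold.*

*(i) $\frac12\Sigma_{AA}\preceq S_{AA}\preceq2\Sigma_{AA}$ for all sets with $|A|\le q$. Every column of $U$ satisfies $\|U_j\|^2\le2T\omega_j^2$.*

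*(ii) For all $v$ and all sets with $|J|\le q$,*

$$
\|v\|_\Sigma\le4\|v\|_S+C(L/T)^{1/2}|v_{J^c}|_\omega .
$$

*(iii) There is a symmetric $Z^0$ with $S+Z^0\succeq\Sigma/4$ and $|Z^0_{ij}|\le C\omega_i\omega_j(L/T)^{1/2}$.*

*Moreover, let $J$ be a function of $X$ with $|J|\le q$. Given $(F,U)$ in the above event, the following holds with probability at least $1-\delta/2$.*

*(iv) For all $v$,*

$$
\frac{|e'Xv|}{T}\le C\sigma\Big(\frac{h+q+L}{T}\Big)^{1/2}\|v\|_S+C\sigma\Big(\frac LT\Big)^{1/2}|v_{J^c}|_\omega .
$$

**Proof.** Part (i) follows from the singular value bound and a union bound over at most $(N+1)^q$ sets.

For (ii), fix $J$ and consider one row $x=\Lambda_0f+u$. Move $E(u\mid u_J)$ into the factor part. This gives $x=\Lambda_Jg+\bar u$, where $g$ is standard Gaussian of dimension at most $h+q$. The vector $\bar u$ is independent of $g$, vanishes on $J$, and has $\operatorname{Var}(\bar u_j)\le\omega_j^2$.

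Put $\rho=\{T/(128\log2N)\}^{1/2}$. If $\|v\|_\Sigma=1$ and $|v_{J^c}|_\omega\le\rho$, then

$$
x'v\le\|g\|+\rho\max_{j:\,\omega_j>0}|\bar u_j|/\omega_j .
$$

The expectation of the right side is at most $\sqrt{h+q}+\rho\sqrt{2\log2N}\le\sqrt T/4$. Apply Gordon's inequality to the corresponding vectors $\Sigma^{1/2}v$, with $z=\sqrt T/4$. All such $v$ satisfy $\|v\|_S\ge1/4$, except with probability $e^{-T/32}$. By homogeneity,

$$
\|v\|_\Sigma\le4\|v\|_S+\rho^{-1}|v_{J^c}|_\omega\quad\text{for every }v.
$$

A union bound over $J$ proves (ii).

For (iii), let $P$ be the projection onto the columns of $F$. Since $\|p+p'\|^2\ge\frac12\|p'\|^2-\|p\|^2$ for any vectors $p,p'$,

$$
\|Xv\|^2=\|(I-P)Uv\|^2+\|PUv+F\Lambda_0'v\|^2\ge v'U'(I-2P)Uv+\tfrac12\|F\Lambda_0'v\|^2 .
$$

With the required probability, $F'F\succeq(T/2)I$. Given $F$, the matrix $U'(I-2P)U$ is distributed as a sum of $T$ independent outer products of $N(0,\Sigma_0)$ vectors, $h$ of them with a negative sign. Put

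$$
Z^0=(1-2h/T)\Sigma_0-U'(I-2P)U/T .
$$

Bernstein's inequality and a union bound over $(i,j)$ give the entrywise bound. Also, $S+Z^0\succeq(1-2h/T)\Sigma_0+\Lambda_0\Lambda_0'/4\succeq\Sigma/4$.

For (iv), let $P_J$ be the projection onto the columns of $F$ and the columns $U_j$, $j\in J$. Its rank is at most $h+q$, and $(I-P_J)Xv=(I-P_J)Uv_{J^c}$. Hence

$$
|e'Xv|\le\|P_Je\|\,\|Xv\|+\sum_{j\notin J}|e'(I-P_J)U_j|\,|v_j| .
$$

The vector $e$ is independent of $(F,U)$. Gaussian tail bounds and (i) give $\|P_Je\|\le C\sigma(h+q+L)^{1/2}$ and $|e'(I-P_J)U_j|\le C\sigma\omega_j(TL)^{1/2}$ for all $j$. ∎

### A.2. The weights

Apply Lemma A.1 with $\theta=1/(102400\,\alpha s)$, so that $|\mathcal E|\le Csd$. The set $\mathcal E$ is not random. In $x=\Lambda f+u$, move $E(u\mid u_{\mathcal E})$ into the factor part. This gives $\Sigma=\Lambda_0\Lambda_0'+\Sigma_0$ with $h\le r+|\mathcal E|$. The new idiosyncratic part vanishes on $\mathcal E$, and $\phi_j=\psi_j$ elsewhere. Therefore

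$$
\omega_j^2\le\alpha\phi_j\quad\text{for all }j. \tag{A.3}
$$

Put $q=4r+2|\mathcal E|$. By (A.1), Lemma A.2 applies. We work on the event where its parts (i)–(iii) hold.

**Lemma A.3.** *Step 1 halves each $D_j$ at most $\log_2(100\kappa)$ times. Its output satisfies $D\succeq\Phi/200$, and the set $B_0=\{j:D_j>4\alpha\psi_j\}$ has fewer than $2r$ elements.*

**Proof.** We prove $D\succeq\Phi/200$ by induction. Initially, $D_j=S_{jj}\ge\Sigma_{jj}/2\ge\phi_j(1-\theta)/4$, by Lemma A.2(i) and (A.2).

Suppose that the bound holds and that $v$ attains (2.1) for the index $j$. By (A.3), $|v|_\omega\le(200\alpha)^{1/2}R$. If $c_1$ is small enough, Lemma A.2(ii) with $J=\emptyset$ gives $\|v\|_\Sigma\le5$.

Put $z=\Phi^{1/2}v$. Then $\|z\|^2\le400$, and (A.2) gives

$$
\|(I-H)z\|^2\le z'(I-H)z\le50,\qquad|(Hz)_j|\le H_{jj}^{1/2}\|z\|\le20\,\theta^{1/2}\le2 .
$$

Thus $(\phi_j/D_j)^{1/2}=z_j<10$. After the halving we still have $D_j\ge\phi_j/200$.

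The same vector satisfies $25\ge\|v\|_\Sigma^2\ge v_j^2/(\Sigma^{-1})_{jj}$. A halving can therefore occur only while $D_j\ge1/\{25(\Sigma^{-1})_{jj}\}$. Initially $D_j\le2\Sigma_{jj}$, and the bound on the number of halvings follows.

Finally, suppose that at termination $B_0$ contains a set $A$ of $2r$ indices. Consider the vectors $z$ supported on $A$ with $\Lambda'D^{-1/2}z=0$. They form a subspace of dimension at least $r$. Its projection matrix $\Pi$ has $\Pi_{jj}\ge1/2$ for some $j\in A$.

Let $z$ be the $j$th column of $\Pi$ divided by $\Pi_{jj}$. Then

$$
z_j=1,\qquad\|z\|^2=1/\Pi_{jj}\le2,\qquad\|z\|_1\le2\sqrt r\le R .
$$

So $v=D^{-1/2}z$ is feasible in (2.1). Since $\Lambda'v=0$ and $v$ is supported on $A\subset B_0$,

$$
v'Sv\le2v'\Sigma_uv\le2\alpha\sum_i\psi_iv_i^2\le\tfrac12\|z\|^2\le1 .
$$

This contradicts termination. ∎

**Lemma A.4.** *There is a set $J$, depending only on $X$, with $|J|\le q$ and $\omega_j\le Ca_j$ for $j\notin J$. Moreover, for every $v$ and every set with $|A|\le s$,*

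$$
|v_A|_a\le|A|^{1/2}\|v\|_S+\tfrac18|v|_a . \tag{A.4}
$$

**Proof.** Put

$$
w_j^*=\min(\bar D_j,\phi_j/8),\qquad Z^*=Z^0+\tfrac18\Phi^{1/2}H\Phi^{1/2}.
$$

Lemma A.3 gives $w_j^*\ge\phi_j/(6400\alpha)$. Lemma A.2(iii) and (A.2) give $S+Z^*\succeq\Phi/8\succeq\operatorname{diag}(w^*)$. Since $|H_{ij}|\le\theta$, (A.3) yields

$$
|Z^*_{ij}|\le6400\alpha\Big\{C\Big(\frac LT\Big)^{1/2}+\frac\theta8\Big\}\sqrt{w_i^*w_j^*}\le\frac{\sqrt{w_i^*w_j^*}}{64s}.
$$

The last inequality uses $800\alpha\theta=1/(128s)$ and $T\ge Cs^2L$. Thus $(w^*,Z^*)$ is feasible in (2.2).

For $j\notin B_0\cup\mathcal E$, we have $\bar D_j\le\psi_j/8=\phi_j/8$, so $w_j^*=\bar D_j$. Optimality of $\hat w$ now gives

$$
\sum_j(1-\hat w_j/\bar D_j)\le|B_0|+|\mathcal E|\le q/2 .
$$

Every summand is nonnegative. Hence $J=\{j:\hat w_j<\bar D_j/2\}$ has at most $q$ elements. For $j\notin J$, we have $a_j^2\ge\phi_j/(12800\alpha)$, and (A.3) gives $\omega_j\le Ca_j$.

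The constraints in (2.2), evaluated at the solution, imply

$$
\sum_ja_j^2v_j^2\le v'Sv+v'Zv\le\|v\|_S^2+\frac{|v|_a^2}{64s}.
$$

The Cauchy–Schwarz inequality gives (A.4). ∎

Lemma A.2(ii) holds for all sets of size at most $q$, so it applies to the random set $J$. It gives

$$
\|v\|_\Sigma\le4\|v\|_S+C(L/T)^{1/2}|v|_a\quad\text{for all }v. \tag{A.5}
$$

### A.3. The regression

Let $K$ be the support of $\beta$. We first show, under either theorem, that

$$
|v_K|_a\le5\sqrt k\,\|v\|_S+\tfrac14|v|_a\quad\text{for all }v. \tag{A.6}
$$

Under Theorem 3.1, $s=k$, so (A.6) follows from (A.4).

Under Theorem 2.1, $|K\cap B_0|\le\min(k,2r)\le s$. Thus (A.4) gives

$$
|v_{K\cap B_0}|_a\le\sqrt k\,\|v\|_S+\tfrac18|v|_a .
$$

For $j\notin B_0$, we have $a_j^2\le\bar D_j\le\psi_j$. Since $\Psi\preceq\Sigma$, it follows from (A.5) and $T\ge CkL$ that

$$
|v_{K\setminus B_0}|_a\le\sqrt k\,\|v\|_\Psi\le\sqrt k\,\|v\|_\Sigma\le4\sqrt k\,\|v\|_S+\tfrac18|v|_a .
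$$

Adding the last two displays proves (A.6).

**Proof of Theorems 2.1 and 3.1.** Apply Lemma A.2(iv) with the set $J$ of Lemma A.4. With total probability at least $1-\delta$, the condition on $\lambda$ gives

$$
\frac{|e'Xv|}{T}\le\nu\|v\|_S+\frac\lambda4|v|_a\quad\text{for all }v,\qquad\nu=C\sigma\Big(\frac{h+q+L}{T}\Big)^{1/2}.
$$

The criterion in (2.3) is convex, piecewise quadratic and bounded below, so a minimizer exists. Put $\Delta=\hat\beta-\beta$. Comparing the criterion at $\hat\beta$ and at $\beta$ gives

$$
\tfrac12\|\Delta\|_S^2\le e'X\Delta/T+\lambda(2|\Delta_K|_a-|\Delta|_a).
$$

Insert the noise bound and (A.6). With $M=\nu+10\lambda\sqrt k$, we obtain

$$
\tfrac12\|\Delta\|_S^2+\tfrac\lambda4|\Delta|_a\le M\|\Delta\|_S .
$$

Therefore $\|\Delta\|_S\le2M$ and $|\Delta|_a\le2M^2/\lambda$. By (A.5),

$$
\|\Delta\|_\Sigma\le8M+CM\cdot\frac{M(L/T)^{1/2}}{\lambda}.
$$

The lower bound on $\lambda$ shows that the last fraction is at most $C\{(h+q+L)/T\}^{1/2}+10(kL/T)^{1/2}$. The sample size conditions make this at most $C$. Finally, $h+q\le C(r+sd)$, so

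$$
\|\Delta\|_\Sigma^2\le CM^2\le C\{k\lambda^2+\sigma^2(r+sd)/T\}.
$$

This proves both theorems. ∎

**Proof of Corollary 2.1.** Take $c$ small and then the constant in the sample size large. The stated $s$ and $\lambda$ then satisfy the conditions of Theorem 2.1. The first inequality follows from $\Psi\preceq\Sigma$. ∎

## Appendix B. Proof of Theorem 4.1

We use a fixed number of high-probability events. Each can be given failure probability at most $\delta/20$ by enlarging the constants. In either half of the sample, write $X=F\Lambda'+U$ and $\tilde U=U\Psi^{-1/2}$. Since $N\ge T\ge CL$, we may assume that $\|\tilde U\|\le3\sqrt N$ and that every column of $\tilde U$ has norm at most $\sqrt{2T}$.

**Representing one loading by the others.** Let $\tilde\Lambda_i$ be the $i$th row of $\Psi^{-1/2}\Lambda$. Let $o_i$ be the $i$th row, written as a column, of an orthonormal basis matrix for the column space of $\Psi^{-1/2}\Lambda$. If $|A|\le2r$, Assumption D gives

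$$
\sum_{i\notin A}o_io_i'\succeq(1-2rm/N)I\succeq I/2 .
$$

Hence, for every $j\in A$, there is a vector $b$ supported outside $A$ such that

$$
\tilde\Lambda_j=\sum_ib_i\tilde\Lambda_i,\qquad\|b\|^2\le2m/N . \tag{B.1}
$$

**All the variances are found up to constants.** Lemma A.3 applies to the first half of the sample, with $\alpha=1$ and $d=0$. It gives $D\succeq\Psi/200$ and $|B_0|<2r$.

Suppose that $D_j>16\psi_j$ for some $j$. Apply (B.1) with $A=B_0$, and let $\iota_j$ be the $j$th unit vector. Put

$$
v=(\psi_j/D_j)^{1/2}\,\Psi^{-1/2}(\iota_j-b).
$$

Then $\Lambda'v=0$ and $D_j^{1/2}v_j=1$. For $i\ne j$, we have $D_i^{1/2}|v_i|\le|b_i|/2$, because $b$ is supported where $D_i\le4\psi_i$. Thus

$$
\sum_iD_iv_i^2\le2,\qquad\sum_iD_i^{1/2}|v_i|\le1+\sqrt m\le R .
$$

Also,

$$
v'Sv\le\frac{\|\tilde U(\iota_j-b)\|^2}{16T}\le\frac{(\sqrt{2T}+3\sqrt{2m})^2}{16T}\le1 .
$$

This contradicts termination of Step 1. Therefore $\Psi/200\preceq D\preceq16\Psi$.

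We now condition on the first half of the sample and rescale the regressors so that $D=I$. In the second half, $1/16\le\psi_j\le200$ and $\|U\|\le C\sqrt N$.

**A restricted eigenvalue bound.** Define

$$
\|v\|_*^2=\frac{v'X'\Omega^{-1}Xv}{T}=\frac1T\min_p\{\|X(v-p)\|^2+N\|p\|^2\}.
$$

Let $P$ be the projection onto the columns of $F$, and put $U^\circ=(I-P)U=(I-P)X$. For every $p$,

$$
\|U^\circ v\|\le\|X(v-p)\|+C\sqrt N\|p\| .
$$

Hence $\|U^\circ v\|\le C\sqrt T\|v\|_*$.

The matrix $U^{\circ\prime}U^\circ$ is distributed as the Gram matrix of $T-r$ independent $N(0,\Psi)$ rows. Lemma A.2(ii), with $h=0$ and $J=\emptyset$, therefore gives

$$
\|v\|\le C\|v\|_*+C(L/T)^{1/2}\|v\|_1\quad\text{for all }v. \tag{B.2}
$$

**The score.** Put $\xi=F\gamma+e$. We may assume that $\|\xi\|^2\le2\tau^2T$. Let $X_j$ be the $j$th column of $X$, and put $\Omega_j=\Omega-X_jX_j'/N\succeq I$. Let $\Lambda_j$ be the $j$th row of $\Lambda$, written as a column. The Sherman–Morrison formula gives

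$$
|X_j'\Omega^{-1}\xi|\le|X_j'\Omega_j^{-1}\xi|\le|U_j'\Omega_j^{-1}\xi|+\|\Omega_j^{-1}F\Lambda_j\|\,\|\xi\| .
$$

Because $\Psi$ is diagonal, $U_j$ is independent of $(\Omega_j,\xi)$. A Gaussian tail bound and a union bound show that the first term on the right is at most $C\sqrt L\|\xi\|$ for all $j$.

For the second term, apply (B.1) with $A=\{j\}$. The $\psi_i$ are now comparable, so $\Lambda_j=\Lambda'\bar b$ for a vector with $\bar b_j=0$ and $\|\bar b\|^2\le Cm/N$. Thus $F\Lambda_j=X\bar b-U\bar b$.

Let $X_{-j}$ be $X$ without its $j$th column. Since $\Omega_j=I+X_{-j}X_{-j}'/N$, we have $\|\Omega_j^{-1}X_{-j}\|\le\sqrt N/2$. It follows that

$$
\|\Omega_j^{-1}F\Lambda_j\|\le(\sqrt N/2+\|U\|)\,\|\bar b\|\le C\sqrt m .
$$

Consequently,

$$
\max_j\frac{|X_j'\Omega^{-1}\xi|}{T}\le C\tau\Big(\frac{L+m}{T}\Big)^{1/2}\le\frac\lambda4 .
$$

**The error bound.** Put $\Delta=\tilde\beta-\beta$. Comparing the criterion (4.2) at $\tilde\beta$ and at $\beta$ gives

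$$
\tfrac12\|\Delta\|_*^2\le2\lambda\|\Delta_K\|_1-\tfrac34\lambda\|\Delta\|_1 .
$$

Hence $\|\Delta\|_1\le3\sqrt k\|\Delta\|$ and $\|\Delta\|_*^2\le4\lambda\sqrt k\|\Delta\|$. Since $T\ge CkL$, (B.2) gives $\|\Delta\|\le C\|\Delta\|_*$. Therefore $\|\Delta\|\le C\lambda\sqrt k$.

Finally, $\sum_j\psi_j\Delta_j^2\le200\|\Delta\|^2$, and the left side is unchanged by the rescaling. ∎

## References

[1] Bai, J. and Li, K. (2014). Theory and methods of panel data models with interactive effects. *Ann. Statist.* **42** 142–170.

[2] Bentler, P. M. (1972). A lower-bound method for the dimension-free measurement of internal consistency. *Social Science Research* **1** 343–357.

[3] Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* **37** 1705–1732.

[4] Buhai, R.-D., Ding, J. and Tiegel, S. (2024). Computational-statistical gaps for improper learning in sparse linear regression. *Conference on Learning Theory*.

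[5] Ćevid, D., Bühlmann, P. and Meinshausen, N. (2020). Spectral deconfounding via perturbed sparse linear models. *J. Mach. Learn. Res.* **21**.

[6] Chernozhukov, V., Hansen, C. and Liao, Y. (2017). A lava attack on the recovery of sums of dense and sparse signals. *Ann. Statist.* **45** 39–76.

[7] Cohen, M. B., Lee, Y. T., Musco, C., Musco, C., Peng, R. and Sidford, A. (2015). Uniform sampling for matrix approximation. *Innovations in Theoretical Computer Science*.

[8] d'Aspremont, A., El Ghaoui, L., Jordan, M. I. and Lanckriet, G. R. G. (2007). A direct formulation for sparse PCA using semidefinite programming. *SIAM Rev.* **49** 434–448.

[9] Fan, J., Ke, Y. and Wang, K. (2020). Factor-adjusted regularized model selection. *J. Econometrics* **216** 71–85.

[10] Gordon, Y. (1988). On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$. *Lecture Notes in Math.* **1317** 84–106.

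[11] Guo, Z., Ćevid, D. and Bühlmann, P. (2022). Doubly debiased lasso: High-dimensional inference under hidden confounding. *Ann. Statist.* **50** 1320–1347.

[12] Kelner, J., Koehler, F., Meka, R. and Rohatgi, D. (2023). Feature adaptation for sparse linear regression. *Advances in Neural Information Processing Systems* **36**.

[13] Kelner, J., Koehler, F., Meka, R. and Rohatgi, D. (2024). Lasso with latents: Efficient estimation, covariate rescaling, and computational-statistical gaps. *Conference on Learning Theory*. arXiv:2402.15409.

[14] Kneip, A. and Sarda, P. (2011). Factor models and variable selection in high-dimensional regression analysis. *Ann. Statist.* **39** 2410–2447.

[15] Raskutti, G., Wainwright, M. J. and Yu, B. (2010). Restricted eigenvalue properties for correlated Gaussian designs. *J. Mach. Learn. Res.* **11** 2241–2259.

[16] Raskutti, G., Wainwright, M. J. and Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. *IEEE Trans. Inform. Theory* **57** 6976–6994.

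[17] Saunderson, J., Chandrasekaran, V., Parrilo, P. A. and Willsky, A. S. (2012). Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting. *SIAM J. Matrix Anal. Appl.* **33** 1395–1416.

[18] Tunçel, L., Vavasis, S. A. and Xu, J. (2022). Computational complexity of decomposing a symmetric matrix as a sum of positive semidefinite and diagonal matrices. arXiv:2209.05678.

[19] van de Geer, S. A. and Bühlmann, P. (2009). On the conditions used to prove oracle results for the Lasso. *Electron. J. Stat.* **3** 1360–1392.

[20] Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge Univ. Press.

[21] Wang, Y. and Shah, R. D. (2025). Latent confounding in high-dimensional nonlinear models. Preprint.
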